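\documentclass[12pt,reqno]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dbar}{\bar\partial}
\newcommand{\supn}[2]{\left\| #1 \right\|_{L^\infty(#2)}}

\title{On Landis' conjecture in the plane \\ via the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative form of Landis' conjecture that Davey, Kenig and Wang established for real-valued solutions to $-\Delta u + Vu = 0$ in $\R^2$ when $V$ is bounded and its negative part decays exponentially.
The proof does not use the decay, and it also recovers the sharp estimate of Logunov, Malinnikova, Nadirashvili and Nazarov for all bounded real potentials.
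The argument locates the maximum of a weighted version of $\max\{\la |u|, |\nabla u|\}$, using the maximum modulus principle where the gradient dominates and the fundamental theorem of calculus elsewhere.

\medskip
\noindent{\bf Mathematics Subject Classification}: 35B60, 35J10
\end{abstract}

\maketitle

\section{Introduction}

This note concerns lower bounds at infinity for real-valued weak solutions to
\begin{equation}
-\Delta u + V u = 0
\label{ePDE}
\end{equation}
in $\R^2$.
Davey, Kenig and Wang \cite{DKW19} studied potentials $V = V_+ - V_-$ for which
\begin{equation}
0 \le V_+ \le 1, \qquad 0 \le V_-(z) \le \exp\left(-c_0 |z|^{1+\eps_0}\right),
\label{DKWCond}
\end{equation}
where $c_0, \eps_0 > 0$.
Such potentials satisfy $|V| \le 1$, so the main theorem of that paper, \cite[Theorem 1]{DKW19}, is contained in the following statement.
Our purpose is to give it a short proof.

\begin{thm}
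\label{LandisThm}
Suppose that $V : \R^2 \to \R$ is measurable and $|V| \le 1$.
Suppose that $u : \R^2 \to \R$ solves \eqref{ePDE} and that, for some $C_0 > 0$,
\begin{equation}
|u(z)| \le \exp(C_0 |z|), \qquad |u(0)| \ge 1.
\label{uCond}
\end{equation}
There is a constant $C = C(C_0)$ such that for all $R \ge 2$,
\begin{equation}
\inf_{|z_0| = R} \supn{u}{B_1(z_0)} \ge \exp\left(-C R (\log R)^{3/2}\right).
\label{sharpEst}
\end{equation}
In particular, for every $\eps > 0$ and every $R \ge R_0(C_0, \eps)$,
\begin{equation}
\inf_{|z_0| = R} \supn{u}{B_1(z_0)} \ge \exp\left(-R^{1+\eps}\right).
\label{globalEst}
\end{equation}
\end{thm}

For $V \ge 0$, Kenig, Silvestre and Wang \cite{KSW15} obtained the lower bound $\exp(-CR\log R)$ by means of a positive multiplier and the similarity principle.
The proof of \eqref{globalEst} under \eqref{DKWCond} in \cite{DKW19} adds a similarity principle for systems, based on Cartan's lemma and the Wiener--Masani theorem, and an iteration that starts from the estimate of Bourgain and Kenig \cite{BK05}.
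Davey \cite{Dav20} returned to a scalar equation and, still by iteration, allowed polynomial decay of $V_-$ for polynomially bounded solutions.
Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN25} then treated all bounded real potentials, by perforating the nodal domains, building a multiplier in the perforated domain, and making a quasiconformal change of variables.
The estimate \eqref{sharpEst} is due to them, and Kukavica and Xu \cite{KX26a} have shown that it is sharp.

We identify $\R^2$ with $\C$, write $B_r(z_0)$ for the open disc with center $z_0$ and radius $r$, and set $B_r = B_r(0)$ and $\dbar = \frac12(\partial_x + i \partial_y)$.
As in \cite{BK05}, the estimate at infinity comes from rescaling an order of vanishing estimate.
The one we prove is, up to normalization, \cite[Corollary 2.3]{LMNN25}.

\begin{thm}
\label{OofV}
Let $M \ge 2$ and $N \ge 0$.
Suppose that $u$ is a real-valued solution to \eqref{ePDE} in $B_2$, and that
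\[
\supn{V}{B_2} \le M, \qquad \supn{u}{B_2} \le e^N, \qquad \supn{u}{B_{1/2}} \ge 1.
\]
There is an absolute constant $C$ such that for $0 < r \le \frac12$,
\begin{equation}
\supn{u}{B_r} \ge r^{C\left(N + \sqrt{M \log M}\right)}.
\label{localEst}
\end{equation}
\end{thm}

The idea is to fix a large number $\la$ and examine a point where $\max\{\la|u|, |\nabla u|\}$, multiplied by a weight that grows quickly towards the origin, is largest.
Where $|\nabla u| > \la |u|$, the weight is arranged so that the product is the modulus of a holomorphic function.
Where $|\nabla u| \le \la|u|$, the solution changes too slowly to offset the growth of the weight.
Hence the maximum is attained on or near the boundary, and this is a three-ball inequality.

Both halves of this idea have precedents.
Maximizing a weighted gradient and then integrating along a ray is how \cite{LMNN25} handles harmonic functions in a perforated domain.
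The closest earlier work is the paper of Kukavica and Xu on nodal length \cite{KX26b}.
In its Section 4, the complex gradient is factored by a Cauchy transform on the set where $|\nabla u|$ dominates $|u|$, with the same threshold $\la \sim \sqrt{M \log M}$.
We claim no novelty for this factorization.
In \cite{KX26b} it is combined with a Lipschitz approximation to produce a viscosity subsolution of a degenerate elliptic equation, whose average growth is then estimated.
The contribution of this note is the direct argument of Proposition \ref{maxProp}, which leads from the factorization to Theorems \ref{LandisThm} and \ref{OofV} in a few lines.
The resulting proof involves no positive multiplier, Carleman estimate, iteration, nodal set, quasiconformal map or viscosity theory.
It uses only textbook facts about $\Delta$ and $\dbar$.

Section \ref{S2} proves Theorem \ref{OofV} in three steps: the factorization, the maximum principle, and the order of vanishing estimate.
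Section \ref{S3} contains the rescaling that gives Theorem \ref{LandisThm}.
For completeness, Section \ref{S4} verifies the classical bounds for the Cauchy transform that are used along the way.

\section{The proof of Theorem \ref{OofV}}
\label{S2}

Let $u$ be as in Theorem \ref{OofV}.
Since $u$ and $\Delta u$ are bounded, $u$ belongs to $C^1(B_2)$ and satisfies the interior gradient estimate
\begin{equation}
\supn{\nabla u}{B_s} \le C\left(s^{-1} \supn{u}{B_{2s}} + s \supn{\Delta u}{B_{2s}}\right), \qquad 0 < s \le 1,
\label{gradEst}
\end{equation}
with $C$ absolute.
(Rescale to $s = 1$, write $u$ as a Newtonian potential plus a harmonic function, and apply \cite[Lemma 4.1 and Theorem 2.10]{GT01}.)
Throughout this section,
\[
\la = 4\sqrt{M \log M}, \qquad \tau = \frac{1}{4\la}, \qquad U = \max\{\la |u|, |\nabla u|\}.
\]
Because $M \ge 2$, we have $4 \le \la \le 4M$ and $1/\tau \le 16M \le M^5$.

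\subsection{The factorization}

We need the following classical properties of the Cauchy transform, see \cite[Chapter I]{Vek62}.
They are proved in Section \ref{S4}.

\begin{lem}
\label{CauchyLem}
Suppose that $\supn{a}{B_1} \le K$, and set
\[
w(z) = \frac1\pi \int_{B_1} \frac{a(\zeta)}{z - \zeta}\, dA(\zeta), \qquad |z| \le 1.
\]
Then $\dbar w = a$ in $B_1$ in the sense of distributions, $|w| \le 4K$, and
\[
|w(z) - w(z')| \le 14 K \delta \log(1/\delta) \quad \text{ whenever } |z - z'| \le \delta \le 1/e.
\]
\end{lem}

Let $f = \partial_x u - i \partial_y u$.
Then $\dbar f = \frac12 \Delta u = \frac12 Vu$ and, since $u$ is real-valued, $|f| = |\nabla u|$.
Define the open set
\[
E = \{z \in B_1 : |\nabla u(z)| > \la |u(z)|\},
\]
and put $a = Vu/(2f)$ on $E$ and $a = 0$ on $B_1 \setminus E$.
Then
\[
|a| \le \frac{M}{2\la} = \frac{\la}{32 \log M}.
\]
Let $w$ be the continuous function associated to $a$ by Lemma \ref{CauchyLem}.
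Taking $\delta = \tau$ and using $\log(1/\tau) \le 5 \log M$, we find that on $\overline{B_1}$,
\begin{equation}
|w| \le \frac{\la}{2}, \qquad
|w(z) - w(z')| \le \frac{14 \cdot 5}{32 \cdot 4} < \log 2 \quad \text{ if } |z - z'| \le \tau.
\label{wBds}
\end{equation}
Moreover, in the sense of distributions,
\begin{equation}
\dbar\left(e^{-w} f\right) = e^{-w}\left(\tfrac12 Vu - af\right) = 0 \quad \text{ in } E.
\label{holEq}
\end{equation}
To justify the product rule, apply it to mollifications $w_j$ of $w$, and note that $w_j \to w$ locally uniformly while $\dbar w_j \to a$ in $L^1_{\mathrm{loc}}$.
By \eqref{holEq} and Weyl's lemma, $e^{-w} f$ is holomorphic in $E$.

\subsection{The maximum principle}

The next proposition is the heart of the proof.

\begin{prop}
\label{maxProp}
Let $m \ge 8\la$ be an integer and let $0 < \rho < \frac12$.
For $\rho \le |z| \le 1$,
\begin{equation}
|z|^{-m} U(z) \le e^{\la} \max\left\{\rho^{-m} \supn{U}{B_{2\rho}},\ \supn{U}{B_1}\right\}.
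\label{threeBall}
\end{equation}
\end{prop}

\begin{proof}
On the compact annulus $\{\rho \le |z| \le 1\}$, consider the continuous function
\[
\Phi(z) = \left|z^{-m} e^{-w(z)}\right| U(z).
\]
Among the points where $\Phi$ attains its maximum, choose one, $z_*$, of least modulus.
By the first bound in \eqref{wBds}, every $z$ in the annulus satisfies
\[
|z|^{-m} U(z) \le e^{\la/2}\, \Phi(z_*) \le e^{\la} |z_*|^{-m} U(z_*).
\]
It is therefore enough to show that $|z_*| \le 2\rho$ or $|z_*| = 1$.
Suppose instead that $2\rho < |z_*| < 1$.
The choice of $z_*$ gives
\begin{equation}
\Phi(t z_*) < \Phi(z_*) \quad \text{ for } \tfrac12 \le t < 1,
\label{strict}
\end{equation}
and in particular $U(z_*) > 0$.

\smallskip
\noindent{\em Case 1: $z_* \in E$.}
Near $z_*$ we have $U = |f|$, so $\Phi$ is the modulus of the holomorphic function $z^{-m} e^{-w} f$.
By the maximum modulus principle, $\Phi$ is constant near $z_*$.
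This contradicts \eqref{strict}.

\smallskip
\noindent{\em Case 2: $z_* \notin E$.}
Now $U(z_*) = \la |u(z_*)|$.
For $1 - \tau \le t \le 1$, it follows from \eqref{strict} and the second bound in \eqref{wBds} that
\[
U(t z_*) \le t^m \left|e^{w(t z_*) - w(z_*)}\right| U(z_*) \le 2 t^m U(z_*).
\]
Integrating $\nabla u$ along the segment from $(1-\tau) z_*$ to $z_*$, we get
\begin{align*}
U(z_*) = \la |u(z_*)|
&\le \la \left|u\big((1-\tau) z_*\big)\right| + \la \int_{1-\tau}^1 |\nabla u(t z_*)|\, dt \\
&\le \left(2(1-\tau)^m + 2\la\tau\right) U(z_*)
\le \left(2e^{-2} + \tfrac12\right) U(z_*),
\end{align*}
since $m\tau \ge 2$ and $\la\tau = \frac14$.
As $2e^{-2} + \frac12 < 1$, this is again a contradiction.
\end{proof}

\subsection{The order of vanishing}

By \eqref{gradEst} and $\la \le 4M$, there is an absolute constant $C_1 \ge 1$ such that
\begin{equation}
\supn{U}{B_s} \le C_1 M s^{-1} \supn{u}{B_{2s}}, \qquad 0 < s \le 1.
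\label{UBd}
\end{equation}
Let $m$ be the least integer for which
\begin{equation}
m \ge 8\la \quad \text{ and } \quad 2^m > C_1 M e^{\la + N}.
\label{mDef}
\end{equation}
Then $m + 1 \le C(N + \la)$ with $C$ absolute.

Fix $0 < r \le \frac12$, and choose $z_1$ with $|z_1| \le \frac12$ and $|u(z_1)| \ge 1$.
If $|z_1| \le r$, then \eqref{localEst} is immediate.
Otherwise, we apply Proposition \ref{maxProp} at $z_1$ with $\rho = r/4$, and then \eqref{UBd} with $s = r/2$ and $s = 1$, to obtain
\[
2^m \le |z_1|^{-m} U(z_1) \le C_1 M e^{\la} \max\left\{(4/r)^{m+1} \supn{u}{B_r},\ e^N\right\}.
\]
In view of \eqref{mDef}, the maximum is larger than $e^N$, so its first entry is at least $1$.
Thus
\[
\supn{u}{B_r} \ge (r/4)^{m+1} \ge r^{3(m+1)} \ge r^{3C(N + \la)},
\]
which proves Theorem \ref{OofV}. \qed

\begin{rem}
The assumption that $u$ is real-valued enters only through the identity $|f| = |\nabla u|$.
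It cannot be dropped, as Meshkov's complex-valued example \cite{Mes92} shows.
\end{rem}

\section{The proof of Theorem \ref{LandisThm}}
\label{S3}

Let $|z_0| = R \ge 2$, and set
\[
\tilde u(z) = u(z_0 + 2Rz), \qquad \tilde V(z) = 4R^2\, V(z_0 + 2Rz),
\]
so that $-\Delta \tilde u + \tilde V \tilde u = 0$ and $|\tilde V| \le 4R^2$.
By \eqref{uCond}, $\supn{\tilde u}{B_2} \le \exp(5 C_0 R)$.
The point $-z_0/(2R)$ has modulus $\frac12$ and $\tilde u$ takes the value $u(0)$ there, so $\supn{\tilde u}{B_{1/2}} \ge 1$ by continuity.
Theorem \ref{OofV} therefore applies with $M = 4R^2$, $N = 5C_0 R$ and $r = 1/(2R)$.
Since $\log(2R) \le 2 \log R$, it gives
\[
\supn{u}{B_1(z_0)} = \supn{\tilde u}{B_r}
\ge \exp\left(-2C\left(5 C_0 R + 4R\sqrt{\log R}\right) \log R\right).
\]
This is \eqref{sharpEst}, with a constant $C(C_0)$.
The estimate \eqref{globalEst} follows once $R$ is so large that $C(C_0) (\log R)^{3/2} \le R^{\eps}$. \qed

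\section{The proof of Lemma \ref{CauchyLem}}
\label{S4}

The identity $\dbar w = a$ holds because $1/(\pi z)$ is a fundamental solution of $\dbar$.
For the bounds we use that
\begin{equation}
\frac1\pi \int_{B_s(z)} \frac{dA(\zeta)}{|z - \zeta|} = 2s.
\label{kernel}
\end{equation}
If $|z| \le 1$, then $B_1 \subset B_2(z)$, and so $|w(z)| \le 4K$.

Now let $z, z' \in \overline{B_1}$ with $|z - z'| \le \delta \le 1/e$.
Since $B_{2\delta}(z) \subset B_{3\delta}(z')$, \eqref{kernel} shows that the points $\zeta \in B_{2\delta}(z)$ contribute at most $K(4\delta + 6\delta)$ to $|w(z) - w(z')|$.
At the remaining points, $|z' - \zeta| \ge \frac12 |z - \zeta|$, and hence
\[
\left|\frac{1}{z - \zeta} - \frac{1}{z' - \zeta}\right| \le \frac{2\delta}{|z - \zeta|^2}.
\]
Altogether,
\[
|w(z) - w(z')| \le 10 K \delta + \frac{2K\delta}{\pi} \int_{2\delta \le |z - \zeta| < 2} \frac{dA(\zeta)}{|z - \zeta|^2}
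= 10 K \delta + 4 K \delta \log(1/\delta).
\]
As $\log(1/\delta) \ge 1$, the lemma follows. \qed

\end{document}
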